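\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\IC}{\mathbb C}
\newcommand{\IK}{\mathbb K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\mathbf e}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\Mloc}{M_{\rm loc}}
\newcommand{\LMloc}{LM_{\rm loc}}
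\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title{Proper outerness for arbitrary endomorphisms and correspondences of \Cs-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kishimoto proved that outer automorphisms of simple \Cs-algebras are properly outer. Building on work of Izumi, Hern\'andez Palomares and Mukohara extended this to finite-index endomorphisms of separable simple \Cs-algebras. We remove both the index and the separability assumption: every nondegenerate outer endomorphism of a simple \Cs-algebra is properly outer, and the corresponding statement holds for all correspondences. We then remove simplicity. A correspondence over an arbitrary \Cs-algebra is properly outer exactly when it has no nonzero bounded bimodule map into the injective envelope. For separable algebras we give an equivalent criterion in terms of local multipliers, and we show that this criterion fails in general. The counterexample also yields a derivation that is not inner in the local multiplier algebra, and it separates Elliott's notion of proper outerness from Kishimoto's. We give applications to tensor category actions and to discrete inclusions.
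\end{abstract}

\maketitle

\section{Introduction}

Proper outerness goes back to Connes' work on automorphisms of factors \cite{Co}, and its \Cs-algebraic forms are due to Elliott, Kishimoto, Olesen and Pedersen \cite{El,Ki81,OP}. An endomorphism $\rho$ of a \Cs-algebra $A$ is \emph{properly outer} if
\[
\inf\{\|ha\rho(h)\| : h\in H,\ h\geq0,\ \|h\|=1\}=0
\]
for every $a\in A$ and every nonzero hereditary subalgebra $H\subset A$. It is \emph{outer} if no nonzero $T\in M(A)$ satisfies $\rho(a)T=Ta$ for all $a\in A$. Kishimoto \cite{Ki81} showed that the two conditions agree for automorphisms of simple \Cs-algebras. Kwa\'sniewski and Meyer extended this to Hilbert bimodules in the sense of Morita theory, where proper outerness is called aperiodicity; see \cite{KM18} and \cite[Section 2]{KM26}.

Endomorphisms, which entered the subject in \cite{BEK}, have been harder to treat. Izumi proved proper outerness for irreducible nonsurjective finite-index endomorphisms of simple \Cs-algebras, first in finite depth \cite[Theorem 7.5]{Iz02} and later for separable purely infinite algebras \cite[Corollary 3.4]{Iz24}. In \cite[Lemma 2.6]{Iz24} he also treated irreducible nonsurjective endomorphisms of separable simple algebras whose range has the property (BEK). Hern\'andez Palomares and Mukohara \cite[Theorem A]{HM} then settled the case of all finite-index outer endomorphisms of separable simple \Cs-algebras. Our first result says that neither the index nor separability matters.

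\begin{thmalpha}\label{thm:A}
Let $A$ be a simple \Cs-algebra and let $X$ be any correspondence over $A$. Then $X$ is properly outer if and only if every bounded bimodule map $A\to X$ is zero.

In particular, a nondegenerate endomorphism of $A$ is properly outer if and only if it is outer.
\end{thmalpha}

Finite-index endomorphisms are nondegenerate by the Pimsner--Popa inequality, so this contains \cite[Theorem A]{HM}. No conditional expectation onto $\rho(A)$ is required. For degenerate endomorphisms of nonunital algebras one has to allow $T$ to be a left multiplier (Example \ref{exa:degenerate}).

Our second result has no hypothesis on $A$. We write $\cI(A)$ for the injective envelope and ${}_\rho A$ for the correspondence of an endomorphism $\rho$. The bimodule $\LMloc(X)$ of local left multipliers is defined in Section \ref{sec:loc}.

\begin{thmalpha}\label{thm:B}
For a correspondence $X$ over an arbitrary \Cs-algebra $A$, the following are equivalent.
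\begin{enumerate}
\item $X$ is properly outer.
\item For every $\xi\in X$, every nonzero hereditary subalgebra $H\subset A$ and every $\epsilon>0$, there are $b_1,\dots,b_n\in\overline{HA}$ with $\|\sum_i b_i^*b_i\|=1$ and $\|\sum_i b_i^*\xi b_i\|<\epsilon$.
\item Every bounded bimodule map $X\to\cI(A)$ is zero.
\end{enumerate}
If $X={}_\rho A$, they hold if and only if no nonzero $v\in\cI(A)$ satisfies $\rho(a)v=va$ for all $a\in A$.

If $A$ is separable, or more generally if each nonzero ideal of $A$ contains a nonzero $\sigma$-unital ideal, they are also equivalent to the following.
\begin{enumerate}
\item[(4)] $\LMloc(X)$ has no nonzero central element.
\end{enumerate}
\end{thmalpha}

For automorphisms, the criterion in $\cI(A)$ is due to Kishimoto and Hamana (\cite[Theorem 2.1]{Ki82}, \cite[Theorem 7.4]{Ha85}), and the criterion (4) for separable $A$ is in essence contained in \cite{Pe78,OP}. The implication (1)$\Rightarrow$(3) is known from \cite[Section 3]{KM22}.

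Condition (4) is closest in form to outerness, so one would like it to be a criterion for every $A$. This is false, even for automorphisms.

\begin{thmalpha}\label{thm:C}
There are a primitive \Cs-algebra $A$ of density character $\aleph_1$ and a derivation $\partial$ of $A$ such that $\alpha:=\exp(2\pi i\partial)$ is a $*$-automorphism and the following hold.
\begin{enumerate}
\item $\alpha$ is not properly outer, but $\LMloc({}_\alpha A)$ has no nonzero central element.
\item No element of the local multiplier algebra $\Mloc(A)$ implements $\partial$.
\item $\|\alpha|_I-\Ad u\|=2$ for every nonzero ideal $I\subset A$ and every unitary $u\in M(I)$.
\end{enumerate}
\end{thmalpha}

Item (2) shows that separability cannot be dropped from Pedersen's theorem that derivations of separable \Cs-algebras are inner in $\Mloc(A)$ \cite{Pe78,AM}. Item (3) is Elliott's definition of proper outerness \cite{El}, which agrees with the one above for separable algebras \cite[Theorem 6.6]{OP} (see also \cite{KM22,GU}). To our knowledge, neither nonseparable case had been decided. The construction uses no additional set-theoretic axioms.

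We give two applications. The first concerns freeness in the sense of \cite[Definition 4.1]{HN2}. It removes separability and dualizability from \cite[Corollary B]{HM}.

\begin{coralpha}\label{cor:D}
Let $A$ be a unital simple \Cs-algebra and let $X$ be a correspondence over $A$ with no nonzero central vector. Then every $\xi\in X$ satisfies
\[
\inf\Big\{\Big\|\sum_{i=1}^n s_i\xi s_i^*\Big\| : s_1,\dots,s_n\in A,\ \sum_{i=1}^n s_is_i^*=1\Big\}=0.
\]
In particular, all outer actions of unitary tensor categories on $A$ are free.
\end{coralpha}

The second extends items (2)--(4) of \cite[Corollary C]{HM} in the same way. Its hypothesis on subbimodules holds for every \Cs-discrete inclusion in the sense of \cite{HN1,HM}.

\begin{coralpha}\label{cor:E}
Let $B\subset A$ be a nondegenerate inclusion with $B$ simple and $B'\cap M(A)=\IC$, and let $E\colon A\to B$ be a faithful conditional expectation. Suppose that $A$ is the closed linear span of $B$-subbimodules on each of which $\|y\|$ and $\|E(y^*y)\|^{1/2}$ are equivalent norms. Then $\ker E$ is a properly outer $B$-bimodule and $E$ is the only conditional expectation onto $B$. Every intermediate \Cs-algebra is simple, and is purely infinite if $B$ is.
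\end{coralpha}

We now describe the method. The proof of Theorem \ref{thm:A} uses none of the earlier cases, no sector theory and no theorem on derivations. It has two steps. First, an average $\sum_ib_i^*\xi b_i$ of small norm can be replaced by a single compression $h\xi h$ of small norm. Here we combine excision of pure states \cite{AAP} with a random choice of vector state, in the spirit of the convexity of joint essential numerical ranges \cite{LP}. Second, over a simple algebra the averages of almost minimal norm obey the parallelogram estimate familiar from Hilbert space, and so they converge to a central multiplier. Averages of this kind come from \Cs-convexity \cite{Ma}. They have been applied to outer actions in \cite{KU,HN2,KM26}, and averages by unitaries are studied in \cite{Ro}.

Both steps rely on the inner product of $X$. In particular, we do not decide whether a general \Cs-inclusion with a unique pseudo-expectation is aperiodic (\cite[Remark 7.5]{KM22}, \cite{Za}).

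\section{Preliminaries}

The following conventions are in force throughout.
\begin{itemize}
\item \Cs-algebras need not be separable or $\sigma$-unital. Ideals are closed and two-sided.
\item $\tilde A$ is $A$ with a unit adjoined, and $A_+^1$ is the set of positive elements of norm one.
\item All inner products are linear in the second variable.
\item $\theta_v$ is the projection onto the span of a unit vector $v$ in a Hilbert space.
\item An element $\zeta$ of an $A$-bimodule is \emph{central} if $a\zeta=\zeta a$ for all $a\in A$.
\end{itemize}

\subsection{Correspondences and averages}
A \emph{correspondence} over $A$ is a right Hilbert $A$-module $X$ together with a $*$-homomorphism from $A$ into its adjointable operators. Both actions extend unitally to $\tilde A$. We call $X$ \emph{nondegenerate} if $\overline{AX}=X$, but we do not assume this. For an endomorphism $\rho$, the correspondence ${}_\rho A$ is the Hilbert module $A$ with left action $a\cdot\xi=\rho(a)\xi$, and $\rho$ is called nondegenerate if ${}_\rho A$ is.

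\begin{defn}
For an element $\xi$ of a normed $A$-bimodule and a nonzero hereditary subalgebra $H\subset A$, put
\[
\kappa_H(\xi):=\inf\{\|h\xi h\| : h\in H_+^1\}.
\]
The bimodule is {\bf properly outer} if $\kappa_H(\xi)=0$ for all $\xi$ and $H$.
\end{defn}

Since $\|ha\rho(h)\|=\|\rho(h)a^*h\|$, an endomorphism $\rho$ is properly outer exactly when ${}_\rho A$ is.

\begin{lem}\label{lem:norm}
Let $Y$ be a properly outer $A$-bimodule, and let $T$ be a bounded bimodule map from $Y$ into a \Cs-algebra containing $A$. Then $\|a\|\leq\|a+T(y)\|$ for all $a\in A_+$ and $y\in Y$.
\end{lem}
\begin{proof}
Let $0<\delta<\|a\|$, and let $H$ be the hereditary subalgebra generated by $(a-\|a\|+\delta)_+$. Every $h\in H^1_+$ satisfies $hah\geq(\|a\|-\delta)h^2$. Choosing $h$ with $\|hT(y)h\|<\delta$ gives $\|a+T(y)\|\geq\|a\|-2\delta$.
\end{proof}

\begin{nota}
A \emph{tuple} is a finite family $b=(b_i)_i$ in $\tilde A$. For $\xi$ in a correspondence $X$, put
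\[
q(b):=\sum_i b_i^*b_i,\qquad \xi[b]:=\sum_i b_i^*\xi b_i .
\]
For tuples $b,c$ we write $bc:=(b_ic_j)_{i,j}$, so that $\xi[bc]=\xi[b][c]$ and $q(bc)=\sum_jc_j^*q(b)c_j$. Single elements are regarded as tuples of length one. Finally, put
\[
\mu_H(\xi):=\inf\{\|\xi[b]\| : b\text{ is a tuple in }\overline{HA},\ \|q(b)\|=1\}.
\]
\end{nota}

Clearly $\mu_H(\xi)\leq\kappa_H(\xi)$. The row $(b_1^*,\dots,b_n^*)\colon X^n\to X$ has norm at most $\|q(b)\|^{1/2}$. Applying it to the column $(\xi b_ik)_i$, we obtain
\begin{equation}\label{eq:schwarz}
\|\xi[b]k\|^2\leq\|q(b)\|\,\|k^*q(b)k\|\,\|\xi\|^2\qquad(k\in\tilde A).
\end{equation}
In particular, $\|\xi[b]\|\leq\|q(b)\|\,\|\xi\|$.

\subsection{Excision and partitions of unity}
We use the following theorem \cite[Proposition 2.2]{AAP}. For a pure state $\omega$ of a \Cs-algebra $H$, there is a net $(h_\lambda)$ in the convex set
\[
F_\omega:=\{h\in H_+^1:\omega(h)=1\}
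\]
such that $\|h_\lambda(a-\omega(a))h_\lambda\|\to0$ for all $a\in H$.

Suppose that $H\subset A$ is hereditary and that $\omega$ is a pure state of $A$ with $\|\omega|_H\|=1$. Then $\omega|_H$ is pure, so we get such a net in $H$. For $k\in F_\omega$, taking $a=k^2-2k$ shows that $\|(1-k)h_\lambda\|\to0$. Since $kak\in H$ and $\omega(kak)=\omega(a)$ for $a\in A$, the limit relation extends to all $a\in A$. Thus
\begin{equation}\label{eq:excise}
\|(1-k)h_\lambda\|\to0,\qquad \|h_\lambda ah_\lambda\|\to|\omega(a)|,\qquad \|\xi h_\lambda\|^2\to\omega(\ip\xi\xi)
\end{equation}
for $k\in F_\omega$, $a\in A$ and $\xi$ in any Hilbert $A$-module. We call $(h_\lambda)$ an \emph{excising net} in $H$.

The next lemma is standard; compare \cite[Section 2]{Br}.

\begin{lem}\label{lem:partition}
Let $K\subset A$ be a hereditary subalgebra and let $I$ be the ideal it generates.
\begin{enumerate}
\item There is a net of tuples $c_\lambda$ in $\overline{KA}$ with $q(c_\lambda)\leq1$ and $q(c_\lambda)k\to k$ for all $k\in I$.
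\item If $I$ is $\sigma$-unital, one can take this net to be the sequence of initial segments $(c_1,\dots,c_n)$ of a single sequence in $\overline{KA}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given a tuple $c$ in $\overline{KA}$ and $n\geq1$, put $c':=c\,(q(c)+1/n)^{-1/2}$. Then $1-q(c')=(1+nq(c))^{-1}$, so $\|(1-q(c'))c_j^*\|^2\leq1/n$ for each entry $c_j$. As $I$ is the closed span of $(KA)^*A$, the claim follows.

(2) Let $y\in I$ be strictly positive. Suppose that finitely many $c_j$ have been chosen, with $s:=\sum_jc_j^*c_j\leq1$. Appending the entries of $c_\lambda(1-s)^{1/2}$ replaces $1-s$ by $(1-s)^{1/2}(1-q(c_\lambda))(1-s)^{1/2}$. Hence we can make $\|y(1-s)y\|$ as small as we like. Now iterate.
\end{proof}

\subsection{Injective envelopes and local multipliers}\label{sec:loc}
The injective envelope $\cI(A)$ is a unital \Cs-algebra containing $A$. It is injective both for complete contractions and for unital completely positive maps. It is also \emph{rigid}: the only complete contraction $\cI(A)\to\cI(A)$ fixing $A$ pointwise is the identity. See \cite{Ha79} and, for nonunital $A$, \cite[Section 4.2]{BLM}. If $v\in\cI(A)$ is a contraction with $Av=0$, then rigidity applied to $x\mapsto x(1-vv^*)$ shows that $v=0$.

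For an ideal $I\subset A$, let $LM(I,X)$ be the Banach space of bounded right $A$-module maps $I\to X$. It is an $\tilde A$-bimodule via $(aSb)(k):=aS(bk)$. If $I'\subset I$ are essential ideals, the restriction map $LM(I,X)\to LM(I',X)$ is isometric, because $\|S(k)\|=\sup\{\|S(kx)\|:x\in I',\ \|x\|\leq1\}$. We define $\LMloc(X)$ as the completed direct limit of the spaces $LM(I,X)$ over all essential ideals. The same construction with the algebras $M(I)$ gives $\Mloc(A)$.

\begin{lem}\label{lem:easy}
If $\LMloc(X)$ has a nonzero central element, then $X$ is not properly outer. This applies in particular if there is a nonzero bounded bimodule map $A\to X$.
\end{lem}
\begin{proof}
Approximate a central element of norm one to within $1/4$. This gives an ideal $I$ and $S\in LM(I,X)$ with $\|S\|>t:=3/4$ and $\|aS-Sa\|\leq\|a\|/2$ for all $a\in A$.

Choose a contraction $k\in I$ with $\|S(k)\|>t$. After a small perturbation by functional calculus, there is $e\in I$ with $ek=k$. The element $y:=\ip{S(k)}{S(k)}-t^2k^*k$ has $y_+\neq0$. For $x:=ky_+^{1/2}$ we have
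\[
\ip{S(x)}{S(x)}-t^2x^*x=y_+^2 .
\]
Hence $x\neq0$, and $\|S(z)\|\geq t\|z\|$ for all $z\in\overline{xA}$. Put $H:=\overline{xAx^*}$. For $h\in H_+^1$ we have $eh=h$, and therefore
\[
\|hS(e)h\|=\|hS(h)\|\geq\|S(h^2)\|-1/2\geq1/4 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

In this section $X$ is a correspondence over $A$. Simplicity is not assumed until Theorem \ref{thm:average}.

\subsection{From averages to compressions}

\begin{nota}\label{nota:rep}
Let $\pi\colon A\to B(\cK)$ be an irreducible representation, and let $H\subset A$ be a hereditary subalgebra with $\pi(H)\neq0$.
\begin{enumerate}
\item[(i)] Put $\cK_H:=\overline{\pi(H)\cK}$. The algebra $H$ acts irreducibly on this space. A \emph{density} on $\cK_H$ is a positive finite-rank operator of trace one with range in $\cK_H$.
\item[(ii)] Let $\sigma$ be the representation of $A$ on $X\otimes_\pi\cK$. For $\xi\in X$, define $L_\xi\colon\cK\to X\otimes_\pi\cK$ by $L_\xi v:=\xi\otimes v$.
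\item[(iii)] Let $\cM_\pi$ be the space of bounded operators $V\colon\cK\to X\otimes_\pi\cK$ with $V\pi(a)=\sigma(a)V$ for all $a\in A$. By Schur's lemma it is a Hilbert space, with $V^*W=\ip VW1$. Fix an orthonormal basis $(V_\beta)_\beta$.
\item[(iv)] For a positive finite-rank operator $\varrho$ on $\cK$, define $\gamma_\xi(\varrho)\in\cM_\pi$ by
\[
\ip{V}{\gamma_\xi(\varrho)}=\Tr(\varrho V^*L_\xi)\qquad(V\in\cM_\pi).
\]
\end{enumerate}
\end{nota}

The map $\xi\mapsto V^*L_\xi$ is a bimodule map from $X$ to $B(\cK)$. Hence, for every tuple $b$ in $A$,
\begin{equation}\label{eq:gamma}
\|\gamma_\xi(\varrho)\|\leq\|\xi\|\Tr\varrho,\qquad
\gamma_{\xi[b]}(\varrho)=\gamma_\xi\Big(\sum_i\pi(b_i)\varrho\,\pi(b_i)^*\Big).
\end{equation}

\begin{lem}\label{lem:vector}
Let $v\in\cK_H$ be a unit vector with vector state $\omega$, and let $F_\omega\subset H$ be as above. Then
\[
\kappa_H(\xi)\leq\inf_{h\in F_\omega}\|h\xi h\|\leq\|\gamma_\xi(\theta_v)\|\qquad(\xi\in X).
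\]
\end{lem}
\begin{proof}
Let $(h_\lambda)$ be an excising net in $H$, and put $w:=L_\xi v$. For $k\in F_\omega$, \eqref{eq:excise} gives
\[
\limsup_\lambda\|h_\lambda\xi h_\lambda\|=\limsup_\lambda\|h_\lambda k\xi h_\lambda\|\leq\lim_\lambda\|k\xi h_\lambda\|=\|\sigma(k)w\|.
\]
Passing to a subnet, we may assume that $\sigma(h_\lambda)$ converges weakly to a positive contraction $Q$. The set $\sigma(F_\omega)w$ is convex, so $Qw$ lies in its norm closure. Thus the infimum in the statement is at most $\|Qw\|$.

For any $w'\in X\otimes_\pi\cK$ and $a\in A$, we have
\[
\|\sigma(a)Qw'\|\leq\lim_\lambda\|ah_\lambda\|\,\|w'\|=\|\pi(a)v\|\,\|w'\|.
\]
So $V\pi(a)v:=\sigma(a)Qw'$ defines an element $V\in\cM_\pi$. For $k\in F_\omega$ we have $\pi(k)v=v$ and $\sigma(k)Q=Q$, whence $Vv=Qw'$. Therefore the range of $Q$ lies in the closed span of the orthonormal vectors $V_\beta v$. Since $Q$ is a self-adjoint contraction,
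\[
\|Qw\|^2\leq\sum_\beta|\ip{V_\beta v}{L_\xi v}|^2=\|\gamma_\xi(\theta_v)\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:phases}
Every density $\varrho$ on $\cK_H$ satisfies $\kappa_H(\xi)^2\leq\|\gamma_\xi(\varrho)\|^2+\|\varrho\|\,\|\xi\|^2$.
\end{lem}
\begin{proof}
Write $\varrho=\sum_{k=1}^nt_k\theta_{v_k}$ with orthonormal $v_k\in\cK_H$. For $z\in\mathbb T^n$, the vector $v_z:=\sum_kz_k\sqrt{t_k}\,v_k$ is a unit vector in $\cK_H$, and
\[
\ip{V_\beta}{\gamma_\xi(\theta_{v_z})}=\ip{V_\beta}{\gamma_\xi(\varrho)}+\sum_{k\neq l}z_k\bar z_l\sqrt{t_kt_l}\,\ip{V_\beta v_l}{L_\xi v_k}.
\]
The functions $1$ and $z_k\bar z_l$ $(k\neq l)$ are orthonormal in $L^2(\mathbb T^n)$. Hence
\[
\int_{\mathbb T^n}\|\gamma_\xi(\theta_{v_z})\|^2\,dz=\|\gamma_\xi(\varrho)\|^2+\sum_{k\neq l}t_kt_l\sum_\beta|\ip{V_\beta v_l}{L_\xi v_k}|^2 .
\]
The family $(V_\beta v_l)_{\beta,l}$ is orthonormal and $t_l\leq\|\varrho\|$. By Bessel's inequality, the last term is at most $\|\varrho\|\sum_kt_k\|L_\xi v_k\|^2\leq\|\varrho\|\,\|\xi\|^2$. Now apply Lemma \ref{lem:vector} to each $v_z$.
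\end{proof}

\begin{prop}\label{prop:single}
The correspondence $X$ is properly outer if and only if $\mu_H(\xi)=0$ for all $\xi\in X$ and all nonzero hereditary subalgebras $H\subset A$.
\end{prop}
\begin{proof}
One direction follows from $\mu_H\leq\kappa_H$. For the other, note that shrinking $H$ can only increase $\kappa_H$. So it suffices to prove $\kappa_H\leq\mu_H$ in two cases: when $H$ is commutative, and when $H$ has no nonzero commutative hereditary subalgebra. Fix $\xi\in X$ and a tuple $b$ in $\overline{HA}$ with $\|q(b)\|=1$.

Suppose that $H$ is commutative. Choose an irreducible representation $\pi$ and a unit vector $v$ with $\pi(q(b))v=v$. Then $\varrho:=\sum_i\pi(b_i)\theta_v\pi(b_i)^*$ is a density on $\cK_H$. This space is one-dimensional, so $\varrho$ is a rank-one projection. Lemma \ref{lem:vector} and \eqref{eq:gamma} give
\[
\kappa_H(\xi)\leq\|\gamma_\xi(\varrho)\|=\|\gamma_{\xi[b]}(\theta_v)\|\leq\|\xi[b]\|.
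\]

In the second case, let $0<\delta<1$ and put $y:=(q(b)-1+\delta)_+$. Since $y^{1/2}q(b)y^{1/2}\neq0$, some $x:=b_iyb_i^*\in H$ is nonzero. If $x$ had finite rank in every irreducible representation, then $\overline{xAx}$ would be liminal. It would then contain a nonzero commutative hereditary subalgebra \cite[Sections 6.1--6.2]{Pe}, which is excluded. So $\pi(y)$ has infinite rank for some irreducible $\pi$.

For each $n$, choose a rank-$n$ projection $P_n$ below the spectral projection of $\pi(q(b))$ for $[1-\delta,1]$, and put
\[
\varrho_n:=\frac1n\sum_i\pi(b_i)P_n\pi(b_i)^*.
\]
This operator has range in $\cK_H$ and trace at least $1-\delta$, and $\|\varrho_n\|\leq\frac1n\sum_i\|b_i\|^2$. By \eqref{eq:gamma}, $\|\gamma_\xi(\varrho_n)\|\leq\|\xi[b]\|$. Apply Lemma \ref{lem:phases} to $\varrho_n/\Tr\varrho_n$ and let $n\to\infty$. We get $\kappa_H(\xi)\leq\|\xi[b]\|/(1-\delta)$, and $\delta$ was arbitrary.
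\end{proof}

\subsection{Averages of minimal norm}\label{sec:min}

\begin{nota}\label{nota:min}
Fix $\xi\in X$ and a nonzero hereditary subalgebra $H\subset A$. Put $R:=\overline{HA}$ and $r:=\mu_H(\xi)$, and let $J$ be the ideal generated by $H$. For a nonzero ideal $I\subset J$ we have $0\neq HI\subset R\cap I$, and we set
\[
m(I):=\inf\{\|\xi[b]\| : b\text{ is a tuple in }R\cap I,\ \|q(b)\|=1\}.
\]
Then $r=m(J)\leq m(I)\leq m(I')$ for all nonzero ideals $I'\subset I\subset J$.

For $\epsilon\geq0$, an \emph{$\epsilon$-minimizing net on $I$} is a net $(b_\lambda)$ of tuples in $R$ such that
\[
q(b_\lambda)\leq1,\qquad q(b_\lambda)k\to k\ \text{ for all }k\in I,\qquad \limsup_\lambda\|\xi[b_\lambda]\|^2\leq m(I)^2+\epsilon .
\]
Such a net is also $\epsilon$-minimizing on every nonzero ideal inside $I$. If $u\in\tilde A$ is unitary, then $(b_\lambda u)$ is again $\epsilon$-minimizing on $I$, and $\xi[b_\lambda u]=u^*\xi[b_\lambda]u$.
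\end{nota}

The next lemma turns the norm bound defining $m(I)$ into an operator inequality.

\begin{lem}\label{lem:lower}
Let $I\subset J$ be a nonzero ideal and let $b$ be a tuple in $R$. Then
\[
\ip{\xi[b]k}{\xi[b]k}\geq m(I)^2\,k^*(2q(b)-1)k\qquad(k\in I).
\]
\end{lem}
\begin{proof}
Let $\omega$ be a pure state of $A$ that does not vanish on $I$, and let $(h_\lambda)$ be an excising net in $I$. The tuple $bh_\lambda$ lies in $R\cap I$, so
\[
m(I)\,\|h_\lambda q(b)h_\lambda\|\leq\|\xi[bh_\lambda]\|\leq\|\xi[b]h_\lambda\|.
\]
By \eqref{eq:excise} and the inequality $t^2\geq2t-1$,
\[
\omega(\ip{\xi[b]}{\xi[b]})\geq m(I)^2\omega(q(b))^2\geq m(I)^2\omega(2q(b)-1).
\]
Thus $\ip{\xi[b]}{\xi[b]}-m(I)^2(2q(b)-1)$ is positive in every irreducible representation that does not vanish on $I$. The claim follows.
\end{proof}

\begin{lem}\label{lem:cauchy}
Let $(b_\lambda)$ and $(b'_\nu)$ be $\epsilon$-minimizing nets on $I$. For every $k\in I$,
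\[
\liminf_\lambda\|\xi[b_\lambda]k\|\geq r\|k\|,\qquad
\limsup_{(\lambda,\nu)}\|\xi[b_\lambda]k-\xi[b'_\nu]k\|\leq2\sqrt\epsilon\,\|k\| .
\]
\end{lem}
\begin{proof}
The first inequality is immediate from Lemma \ref{lem:lower}. For the second, put $\eta:=\xi[b_\lambda]$ and $\eta':=\xi[b'_\nu]$. The concatenated tuple $b'':=2^{-1/2}(b_\lambda,b'_\nu)$ satisfies $\xi[b'']=(\eta+\eta')/2$ and $2q(b'')=q(b_\lambda)+q(b'_\nu)$. By the parallelogram law and Lemma \ref{lem:lower},
\begin{align*}
\ip{\eta k-\eta'k}{\eta k-\eta'k}
&=2\ip{\eta k}{\eta k}+2\ip{\eta'k}{\eta'k}-4\ip{\xi[b'']k}{\xi[b'']k}\\
&\leq(2\|\eta\|^2+2\|\eta'\|^2)\,k^*k-4m(I)^2\,k^*(q(b_\lambda)+q(b'_\nu)-1)k .
\end{align*}
The last term tends to $4m(I)^2k^*k$ in norm, and the coefficient of $k^*k$ in the first has upper limit at most $4m(I)^2+4\epsilon$.
\end{proof}

\begin{lem}\label{lem:exist}
Let $I\subset J$ be a nonzero ideal and let $\epsilon>0$. There are a tuple $b$ in $R$ and a nonzero hereditary subalgebra $K\subset I$ such that, for every tuple $c$ in $\overline{KA}$ with $q(c)\leq1$,
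\[
q(bc)=q(c)\qquad\text{and}\qquad\|\xi[bc]\|^2\leq m(I)^2+\epsilon .
\]
\end{lem}
\begin{proof}
Choose a tuple $b^0$ in $R\cap I$ with $\|q(b^0)\|=1$, and $0<\delta<1$, such that
\[
(1-\delta)^{-2}\|\xi[b^0]\|^2\leq m(I)^2+\epsilon.
\]
Put $g(t):=\max(t,1-\delta)^{-1/2}$ and $b:=b^0g(q(b^0))$. Then $\|\xi[b]\|\leq(1-\delta)^{-1}\|\xi[b^0]\|$. Moreover, $q(b)=\min(1,q(b^0)/(1-\delta))$ acts as a unit on the hereditary subalgebra $K$ generated by $(q(b^0)-1+\delta)_+$. Hence $q(bc)=q(c)$, and $\|\xi[bc]\|\leq\|\xi[b]\|$ by \eqref{eq:schwarz}.
\end{proof}

\begin{thm}\label{thm:average}
Suppose that $A$ is simple. Then $0$-minimizing nets on $A$ exist, and there is a bimodule map $S\colon A\to X$ such that, for every such net $(b_\lambda)$ and every $k\in A$,
\[
S(k)=\lim_\lambda\xi[b_\lambda]k\qquad\text{and}\qquad\|S(k)\|=\mu_H(\xi)\,\|k\| .
\]
\end{thm}
\begin{proof}
Here $J=A$, and the subalgebra $K$ in Lemma \ref{lem:exist} generates $A$ as an ideal. Let $F\subset A$ be finite and let $\epsilon>0$. By Lemma \ref{lem:partition}(1), there is a tuple $b_{F,\epsilon}$ in $R$ with
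\[
q(b_{F,\epsilon})\leq1,\qquad \max_{k\in F}\|q(b_{F,\epsilon})k-k\|<\epsilon,\qquad \|\xi[b_{F,\epsilon}]\|^2\leq r^2+\epsilon .
\]
These tuples form a $0$-minimizing net.

By Lemma \ref{lem:cauchy}, $(\xi[b_\lambda]k)_\lambda$ is Cauchy for every $0$-minimizing net. Its limit $S(k)$ does not depend on the net and has norm $r\|k\|$. Clearly $S$ is a right module map. Comparing the nets $(b_\lambda)$ and $(b_\lambda u)$, we get $u^*S(uk)=S(k)$ for every unitary $u\in\tilde A$. Since the unitaries span $\tilde A$, the map $S$ is a left module map as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $X$ is not properly outer, then Proposition \ref{prop:single} gives $\xi$ and $H$ with $\mu_H(\xi)>0$, and Theorem \ref{thm:average} gives a nonzero bounded bimodule map $A\to X$. The converse is Lemma \ref{lem:easy}.

Suppose that $X$ is nondegenerate and that $S\colon A\to X$ is a bounded bimodule map. By Cohen's factorization theorem, each vector of $X$ has the form $a\zeta$ with $a\in A$ and $\zeta\in X$. We have
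\[
\ip{a\zeta}{S(k)}=\ip{\zeta}{S(a^*k)}=\ip{\zeta}{S(a^*)}\,k\qquad(k\in A),
\]
so $S$ is adjointable. For $X={}_\rho A$, this says that $S$ is left multiplication by some $T\in M(A)$ with $\rho(a)T=Ta$ for all $a$. Conversely, every such $T$ defines a bimodule map. This proves the last assertion.
\end{proof}

If $A$ is unital, then $S$ is left multiplication by $S(1)$, so the last assertion holds for all endomorphisms. In the nonunital case, nondegeneracy is needed.

\begin{exa}\label{exa:degenerate}
Let $A:=\mathcal O_\infty\otimes\IK$, with generating isometries $s_n$ and matrix units $e_{nm}$. Define $\rho(x\otimes e_{nm}):=s_nxs_m^*\otimes e_{11}$. Then $k\mapsto\sum_n(s_n\otimes e_{1n})k$ is an isometric bimodule map $A\to{}_\rho A$, so $\rho$ is not properly outer. However, if $T\in M(A)$ satisfies $\rho(a)T=Ta$ for all $a$, then $T=(1\otimes e_{11})T\in A$. Since $T^*T$ is central and $A$ has zero center, $T=0$.
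\end{exa}

\section{Proof of Theorem \ref{thm:B}}

Proposition \ref{prop:single} is the equivalence of (1) and (2), and Lemma \ref{lem:easy} shows that (1) implies (4). We prove the remaining implications.

\begin{proof}[Proof of (1)$\Rightarrow$(3)]
This implication is known from \cite{KM22}; we include the short proof. Let $T\colon X\to\cI(A)$ be a bounded bimodule map, and put $Y:=T(X)$. Take $a\in M_n(A)$, $y\in M_n(Y)$ and a contractive column $d\in A^n$ with $ad\neq0$. Put $c:=ad/\|ad\|$. Then $c^*ad$ is positive of norm $\|ad\|$, and $c^*yd\in Y$. By Lemma \ref{lem:norm},
\[
\|ad\|\leq\|c^*(a+y)d\|\leq\|a+y\|.
\]
Taking the supremum over $d$ gives $\|a\|\leq\|a+y\|$. So $a+y\mapsto a$ is a well-defined complete contraction on $A+Y$. By injectivity it extends to $\cI(A)$, and by rigidity the extension is the identity. Hence $Y=0$.
\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(2)]
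Suppose that $r:=\mu_H(\xi)>0$. Let $\pi$ be an irreducible representation with $\pi(H)\neq0$, and use Notation \ref{nota:rep}. We claim that
\begin{equation}\label{eq:away}
\|\gamma_\xi(\varrho)\|\geq r\qquad\text{for every density $\varrho$ on $\cK_H$.}
\end{equation}
Write $\varrho=\sum_kt_k\theta_{v_k}$, and fix a unit vector $v\in\cK_H$ with vector state $\omega$. By Kadison's transitivity theorem, there are contractions $u_k\in H$ with $\pi(u_k)v=v_k$. The tuple $b:=(\sqrt{t_k}\,u_k)_k$ satisfies $q(b)\leq1$ and $\omega(q(b))=1$. For $h\in F_\omega$ we therefore have $\|q(bh)\|=1$, and so $\|h\,\xi[b]\,h\|\geq r$. Lemma \ref{lem:vector} and \eqref{eq:gamma} now give $r\leq\|\gamma_{\xi[b]}(\theta_v)\|=\|\gamma_\xi(\varrho)\|$, as claimed.

The vectors $\gamma_\xi(\varrho)$ in \eqref{eq:away} form a convex subset of the Hilbert space $\cM_\pi$. Normalizing the point of least norm in its closure, we obtain a unit vector $V_\pi\in\cM_\pi$ with $\re\ip{V_\pi}{\gamma_\xi(\varrho)}\geq r$ for all these $\varrho$. In particular,
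\[
\re\ip{v}{V_\pi^*L_\xi v}\geq r\|v\|^2\qquad(v\in\cK_H).
\]
If $\pi(H)=0$, put $V_\pi:=0$.

Let $\pi$ run through representatives of all classes of irreducible representations, and regard $A$ as a subalgebra of $N:=\prod_\pi B(\cK_\pi)$. Then $T_0(\eta):=(V_\pi^*L_\eta)_\pi$ defines a contractive bimodule map $X\to N$, and $\re\,hT_0(\xi)h\geq rh^2$ for all $h\in H_+$. By injectivity, there is a unital completely positive map $\Phi\colon N\to\cI(A)$ that fixes $A$ pointwise. It is an $A$-bimodule map, since $A$ lies in its multiplicative domain. The bimodule map $T:=\Phi\circ T_0$ satisfies $\re\,hT(\xi)h\geq rh^2$ for $h\in H_+$. So $T\neq0$, and (3) fails.
\end{proof}

\begin{proof}[The case $X={}_\rho A$]
In the preceding proof we can identify $X\otimes_\pi\cK$ with $\cK$, so that $\sigma=\pi\circ\rho$ and $L_\eta=\pi(\eta)$. Then $v:=\Phi((V_\pi)_\pi)$ satisfies $\rho(a)v=va$ for all $a$. It is nonzero because $T(\eta)=v^*\eta$. Conversely, any nonzero $v\in\cI(A)$ with this intertwining property gives a bimodule map $\eta\mapsto v^*\eta$. This map is nonzero because $Av\neq0$.
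\end{proof}

\begin{proof}[Proof of (4)$\Rightarrow$(2)]
Assume that each nonzero ideal contains a nonzero $\sigma$-unital ideal. Suppose that $r:=\mu_H(\xi)>0$, and use Notation \ref{nota:min}. For a nonzero ideal $I\subset J$, call $S\in LM(I,X)$ \emph{$\epsilon$-minimal} if there is an $\epsilon$-minimizing net $(b_\lambda)$ on $I$ with $S(k)=\lim_\lambda\xi[b_\lambda]k$ for all $k\in I$. Notation \ref{nota:min} and Lemma \ref{lem:cauchy} give the following properties of an $\epsilon$-minimal map $S$.
\begin{itemize}
\item $r\leq\|S\|\leq\|\xi\|$.
\item The restriction of $S$ to a nonzero ideal is $\epsilon$-minimal, and so is $u^*Su$ for each unitary $u\in\tilde A$.
\item $\|S-S'\|\leq2\sqrt\epsilon$ for every $\epsilon$-minimal $S'\in LM(I,X)$.
\end{itemize}

We first show that, for $\epsilon>0$, each nonzero ideal $I\subset J$ contains a nonzero ideal that carries an $\epsilon$-minimal map. Take $b$ and $K$ from Lemma \ref{lem:exist}, and let $I'$ be a nonzero $\sigma$-unital ideal inside the ideal generated by $K$. Then $K\cap I'$ generates $I'$. Apply Lemma \ref{lem:partition}(2) to $K\cap I'$, and put $c^{(n)}:=(c_1,\dots,c_n)$. The sequence $(bc^{(n)})_n$ is $\epsilon$-minimizing on $I'$. For $k\in I'$ and $n<n'$, the inequality \eqref{eq:schwarz} gives
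\[
\|\xi[bc^{(n')}]k-\xi[bc^{(n)}]k\|^2\leq\|\xi[b]\|^2\,\|k^*(q(c^{(n')})-q(c^{(n)}))k\|,
\]
and the right-hand side tends to zero as $n\to\infty$. So the limit exists and is $\epsilon$-minimal on $I'$.

For each $n$, choose a maximal family $\mathcal F_n$ of pairwise orthogonal nonzero ideals $I\subset J$ that carry $4^{-n}$-minimal maps $S_{n,I}$. Let $I_n$ be the closed sum of the members of $\mathcal F_n$ and the annihilator $J^\perp$. By maximality and the previous paragraph, $I_n$ is essential in $A$. A right module map sends $I$ into $\overline{XI}$, so its norm on a sum of orthogonal ideals is the supremum of its norms on the summands. Hence there is $S_n\in LM(I_n,X)$ that equals $S_{n,I}$ on each $I\in\mathcal F_n$ and vanishes on $J^\perp$.

For $n'\geq n$, the ideal $I_n\cap I_{n'}$ is the closed orthogonal sum of $J^\perp$ and the ideals $I\cap I'$ with $I\in\mathcal F_n$ and $I'\in\mathcal F_{n'}$. The three properties above therefore give, in $\LMloc(X)$,
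\[
\|S_n\|\geq r,\qquad\|S_n-S_{n'}\|\leq2^{1-n},\qquad\|u^*S_nu-S_n\|\leq2^{1-n}
\]
for all unitaries $u\in\tilde A$. Thus $\lim_nS_n$ exists and is a nonzero central element, so (4) fails.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}

We construct a self-adjoint operator $D$ that derives an algebra $A$. On small ideals, $D$ will be locally close to scalars. Nevertheless, each nonzero ideal will contain a long chain of planks along which $D$ increases slowly, while every multiplier is essentially constant. The gluing pattern is a discrete version of the Tychonoff corkscrew \cite{SS}.

\subsection{A unital building block}
Let $\Lambda$ be a set of cardinality $\aleph_1$. Put $\cG:=\ell^2(\Lambda\times\{0,1\})$, and let $P$ be the projection onto $\ell^2(\Lambda\times\{1\})$. We denote the canonical basis vectors of any $\ell^2$-space by $\be_w$. Fix a unit vector $\Omega_0\in\ker P$, and let $\cH:=\bigotimes_{k\geq1}(\cG,\Omega_0)$, with reference vector $\Omega$. We identify $\cH$ with $\cG^{\otimes n}\otimes\cH$ for each $n\geq0$. Writing $P_k$ for $P$ acting on the $k$-th factor, define
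\[
B:=\overline{\sum_{n\geq0}\IK(\cG^{\otimes n})\otimes1}\subset B(\cH),\qquad d:=\sum_{k\geq1}2^{-k}P_k .
\]
Let $w_n$ be the isometry $v\mapsto\Omega_0^{\otimes n}\otimes v$ of $\cH$, and put $p_n:=w_nw_n^*\in B$. Then $B$ is a unital \Cs-algebra, $0\leq d\leq1$, and
\begin{gather}
B=\IC1+\IK(\cG)\otimes B,\qquad w_n^*Bw_n\subset B,\qquad [d,B]\subset B,\label{eq:B}\\
d\Omega=0,\qquad 2d=P\otimes1+1\otimes d,\qquad dw_n=2^{-n}w_nd.\label{eq:d}
\end{gather}
The algebra $B$ is irreducible, since $\Omega$ is cyclic and $p_n\to\theta_\Omega$ strongly.

Every nonzero ideal of $B$ contains some $p_n$. Indeed, it has nonzero intersection with one of the increasing subalgebras $\overline{\sum_{k\leq n}\IK(\cG^{\otimes k})\otimes1}$. Such a subalgebra lies between $\IK(\cG^{\otimes n})\otimes1$ and $B(\cG^{\otimes n})\otimes1$, so the ideal contains $\IK(\cG^{\otimes n})\otimes1$.

\subsection{The algebra and its derivation}
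For $n\geq0$, put $N_n:=2^{n+1}$ and $W_n:=\Lambda\times\Lambda\times\{0,\dots,N_n\}$. Let
\[
\cL:=\bigoplus_{n\geq0}\ell^2(W_n)\otimes\cH.
\]
An \emph{edge of level $n$} is a triple $\tau=(n,s,j)$ with $s\in\Lambda$ and $0\leq j<N_n$. It determines an isometry $u_\tau\colon\cG\to\ell^2(W_n)$ by
\[
u_\tau\be_{(t,0)}:=\be_{(s,t,j)},\qquad u_\tau\be_{(t,1)}:=\be_{(t,s,j+1)}\qquad(t\in\Lambda).
\]
So $\tau$ joins a row of the $j$-th copy of $\Lambda\times\Lambda$ to a column of the next copy. For distinct edges $\tau,\tau'$ of the same level, $u_\tau^*u_{\tau'}$ has rank at most one. Put
\[
z_\tau:=(u_\tau\otimes1)w_n^*\colon\cH\to\cL .
\]
Then $z_\tau^*z_\tau=p_n$, and $z_\tau^*z_{\tau'}\in B$ for all edges $\tau,\tau'$. Consequently,
\[
A:=\overline{\rm span}\{z_\tau xz_{\tau'}^* : x\in B,\ \tau,\tau'\text{ edges}\}\subset B(\cL)
\]
is a \Cs-algebra of density character $\aleph_1$, and $z_\tau^*Az_{\tau'}\subset B$. The ranges of the $z_\tau$ span a dense subspace of $\cL$, and $B$ is irreducible. Hence $A$ is irreducible.

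Let $\mathsf j$ denote multiplication by the third coordinate on $\ell^2(W_n)$. Define a bounded self-adjoint operator on $\cL$ by
\[
D:=\bigoplus_{n\geq0}N_n^{-1}(\mathsf j\otimes1+1\otimes d).
\]
For $\tau=(n,s,j)$ we have $\mathsf ju_\tau=u_\tau(j+P)$. By \eqref{eq:d}, $D(u_\tau\otimes1)=(u_\tau\otimes1)(j/N_n+2^{-n}d)$, and thus
\begin{equation}\label{eq:Dz}
Dz_\tau=z_\tau(j/N_n+d).
\end{equation}
Together with \eqref{eq:B}, this shows that $\partial:=[D,\,\cdot\,]$ maps $A$ into $A$. Put $U:=e^{2\pi iD}$. Then $\alpha=\exp(2\pi i\partial)=\Ad U$ is a $*$-automorphism of $A$, and it preserves every ideal.

\begin{lem}\label{lem:plank}
Let $I\subset A$ be a nonzero ideal, and let $x\in B(\cL)$ satisfy $xI\subset A$. Then there are unit vectors $v_0,v_1\in\cL$ with
\[
Dv_0=0,\qquad Dv_1=\tfrac12v_1,\qquad\ip{v_0}{xv_0}=\ip{v_1}{xv_1}.
\]
\end{lem}
\begin{proof}
Let $z:=z_{\tau_0}$ for some edge $\tau_0$ of level $0$. This is an isometry, and $zBz^*$ is a corner of $A$. As $I$ acts irreducibly, it has nonzero intersection with this corner. Hence $zp_nz^*\in I$ for some $n$, which we now fix. Put $N:=N_n$. For each edge $\tau$ of level $n$,
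\[
z_\tau z_\tau^*=(z_\tau z^*)(zp_nz^*)(zz_\tau^*)\in I .
\]
Therefore $z_\tau^*xz_\tau=z_\tau^*(xz_\tau z_\tau^*)z_\tau\in B$. Compressing by $w_n$, we get
\[
(u_\tau\otimes1)^*x(u_\tau\otimes1)\in B=\IC1+\IK(\cG)\otimes B.
\]

Define $f(w):=\ip{\be_w\otimes\Omega}{x(\be_w\otimes\Omega)}$ for $w\in W_n$. By the last display, for $s\in\Lambda$ and $0\leq j<N$ there is a scalar $g_j(s)$ with
\begin{equation}\label{eq:limits}
\lim_{t\to\infty}f(s,t,j)=g_j(s)=\lim_{t\to\infty}f(t,s,j+1).
\end{equation}
Here $t\to\infty$ means that $t$ leaves every finite subset of $\Lambda$. Note that a function on $\Lambda$ with a limit at infinity is equal to that limit outside a countable set.

Let $1\leq j<N$, and let $s_1,s_2,\dots$ be distinct points of $\Lambda$. For all $t$ outside a countable set, we have $f(s_i,t,j)=g_j(s_i)$ for every $i$. By the second equality in \eqref{eq:limits}, $f(s_i,t,j)\to g_{j-1}(t)$ as $i\to\infty$. Thus
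\[
\lim_{i\to\infty}g_j(s_i)=g_{j-1}(t)\qquad\text{for all but countably many }t.
\]
So $g_{j-1}$ is constant outside a countable set. Since the sequence $(s_i)$ was arbitrary, $g_j$ tends to this constant at infinity, and hence also equals it outside a countable set.

It follows that $g_0,\dots,g_{N-1}$ all equal one and the same constant outside a countable set. By \eqref{eq:limits}, $f$ takes this value at some point $(s,t,j)$ for every $j<N$. The vector $\be_{(s,t,j)}\otimes\Omega$ is an eigenvector of $D$ with eigenvalue $j/N$. Take $j=0$ and $j=N/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first show that $\alpha$ is not properly outer. Let $\tau=(4,s,0)$ and $p:=z_\tau z_\tau^*\in A$. By \eqref{eq:Dz} and \eqref{eq:d}, $\|Dp\|\leq\|dp_4\|\leq1/16$. Hence $\|(U-1)p\|\leq2\pi/16<1/2$. For every $h\in(pAp)_+^1$ we get
\[
\|hp\,\alpha(h)\|=\|hUh\|>1/2 .
\]

Each nonzero ideal $I$ of $A$ is essential and acts nondegenerately on $\cL$. So $LM(I,A)$ is isometrically identified with $\{x\in B(\cL):xI\subset I\}$, compatibly with restriction. Let $\mathcal Z\subset B(\cL)$ be the norm closure of the union of these spaces. Then $\mathcal Z$ is the underlying space of $\LMloc({}_\alpha A)$, and it contains $\Mloc(A)$. For $x,v_0,v_1$ as in Lemma \ref{lem:plank}, we have $Uv_0=v_0$ and $Uv_1=-v_1$. Evaluating $D-x$ and $U-x$ in these two vector states gives
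\[
\operatorname{dist}(D,\mathcal Z)\geq1/4,\qquad\operatorname{dist}(U,\mathcal Z)\geq1 .
\]
By irreducibility, an operator $x$ with $\alpha(a)x=xa$ for all $a\in A$ lies in $\IC U$, and an operator implementing $\partial$ lies in $D+\IC1$. This proves (1) and (2).

For (3), apply Lemma \ref{lem:plank} to a unitary $u\in M(I)$. We get $\ip{v_0}{U^*uv_0}=-\ip{v_1}{U^*uv_1}$. The numerical range of $U^*u$ is convex, so there is a unit vector $v$ with $Uv\perp uv$. The unitary $y:=2\theta_v-1$ then satisfies
\[
\|UyU^*-uyu^*\|=2\|\theta_{Uv}-\theta_{uv}\|=2.
\]
By Kaplansky's density theorem, the unit ball of $I$ is strongly dense in that of $B(\cL)$. Hence $\|\alpha|_I-\Ad u\|=2$.
\end{proof}

\section{Applications}

\subsection{Freeness of tensor category actions}
An action $F$ of a unitary tensor category $\mathcal C$ on a unital \Cs-algebra is \emph{outer} if the functor $F$ is fully faithful. It is \emph{free} if the infimum in Corollary \ref{cor:D} vanishes for all $\xi\in F(c)$ whenever $\mathcal C(1\to c)=0$.

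\begin{proof}[Proof of Corollary \ref{cor:D}]
Apply Theorem \ref{thm:average} with $H=A$. The vector $S(1)$ is central, and hence zero. So there are tuples $b_\lambda$ in $A$ with $q(b_\lambda)\to1$ and $\xi[b_\lambda]\to0$ in norm. For large $\lambda$, take the $s_i$ to be the adjoints of the entries of $b_\lambda q(b_\lambda)^{-1/2}$. This proves the first assertion.

If $F$ is outer and $\mathcal C(1\to c)=0$, then $F(c)$ has no nonzero central vector, since such a vector would define a nonzero morphism $A\to F(c)$.
\end{proof}

\subsection{\texorpdfstring{\Cs-discrete inclusions}{C*-discrete inclusions}}
If $B\subset A$ is \Cs-discrete, then $A$ is the closed span of subbimodules that are complete for the norm $\|E(y^*y)\|^{1/2}$. These are also closed in $A$, so the two norms on each of them are equivalent by the open mapping theorem. Thus Corollary \ref{cor:E} covers all irreducible \Cs-discrete inclusions with $B$ simple.

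\begin{proof}[Proof of Corollary \ref{cor:E}]
Let $S\colon B\to A$ be a bounded $B$-bimodule map, and let $(e_\lambda)$ be an approximate unit of $B$. By nondegeneracy, $S(e_\lambda)$ converges strictly to an element of $B'\cap M(A)=\IC$. So $S$ is a scalar multiple of the inclusion.

Let $Y$ be one of the given subbimodules, which we may take to be closed. With the inner product $E(x^*y)$, it is a correspondence over $B$ whose norm is equivalent to that of $A$. The same holds for $Y_0:=Y\cap\ker E$. Since $B\not\subset Y_0$, Theorem \ref{thm:A} shows that $Y_0$ is properly outer.

We claim that $y-E(y)\in Y_0$ for all $y\in Y$. This is clear if $B\subset Y$. Otherwise, $Y$ is properly outer by Theorem \ref{thm:A}. Lemma \ref{lem:norm}, applied to $a=E(y)^*E(y)=E(E(y)^*y)$, then gives $E(y)=0$. This proves the claim.

Hence $\ker E$ is the closed span of properly outer subbimodules. The elements $\xi$ of a normed bimodule with $\kappa_H(\xi)=0$ for all $H$ form a closed subspace \cite[Lemma 4.2]{KM18}. So $\ker E\cong A/B$ is properly outer; that is, the inclusion is aperiodic.

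By \cite[Theorem 3.6]{KM22} (see also \cite[Section 2]{KM26}), an aperiodic inclusion has at most one conditional expectation. If this expectation is faithful, then in each intermediate algebra $C$, every nonzero positive element dominates a nonzero positive element of $B$ in the Cuntz preorder of $C$. So a nonzero ideal of $C$ meets $B$, hence contains $B$, and hence equals $C$ by nondegeneracy. If $B$ is purely infinite, then every nonzero hereditary subalgebra of $C$ contains a projection equivalent to an infinite projection of $B$. Thus $C$ is purely infinite.
\end{proof}

\end{document}
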